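\documentclass[10pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}

\title{The inverse problem for contact and $k$-contact\\ Lagrangian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Contact and $k$-contact Lagrangians depend on the action and are used to
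describe dissipative systems. We determine whether they describe second-order
equations that ordinary, nonautonomous Lagrangians do not.

In mechanics they do. For every number $n\geq2$ of degrees of freedom we
construct systems that have a contact Lagrangian but no ordinary Lagrangian,
even locally. Lagrangians of degree $0$, $1$ and $2$ in the action describe
strictly increasing classes of systems, and higher degrees add nothing at
generic points. For $n\geq3$ there are systems all of whose Lagrangians are
nonpolynomial in the action.

In field theory the formalism is rigid. Under mild nondegeneracy conditions, a
$k$-contact Lagrangian with $k\geq2$ determines its fields from Cauchy data if,
and only if, it is equivalent to $L_0+\gamma_\alpha(x)s^\alpha$. In the
autonomous case its equations are then the Euler--Lagrange equations of
$e^{-\gamma_\alpha x^\alpha}L_0$.
\end{abstract}

\paragraph{Keywords:} contact Lagrangian, $k$-contact structure, Herglotz
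principle, inverse problem, Jacobi endomorphism, Cauchy problem.

\paragraph{MSC2020:} 49N45; 53D10, 70H03, 70S05.

\section{Introduction}

\subsection*{Contact mechanics and field theories}

A contact Lagrangian $L(t,q^i,v^i,s)$, $i=1,\dots,n$, gives rise to the Herglotz
equations
\begin{equation}\label{eq:herglotz}
 \frac{\d}{\d t}L_{v^i}-L_{q^i}=L_sL_{v^i}\,,\qquad \dot s=L\,.
\end{equation}
Their counterpart for $k$ independent variables $x^\alpha$, with
$L=L(x^\alpha,q^i,v^i_\alpha,s^\alpha)$, is
\begin{equation}\label{eq:field}
 E_i:=D_\alpha L_{v^i_\alpha}-L_{q^i}-L_{s^\alpha}L_{v^i_\alpha}=0\,,\qquad
 G:=D_\alpha s^\alpha-L=0\,,
\end{equation}
where $D_\alpha$ is the total derivative. The geometry of these equations is
developed in the thesis of Rivas \cite{Riv} and in \cite{GGMRR1,GGMRR2,Riv2}.
It covers damped oscillators, the parachute equation, damped strings and a
dissipative version of Maxwell's equations.

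Each of these examples also follows from an ordinary Lagrangian with an
exponential weight, a device that goes back to Bateman \cite{Bat}. So it is
natural to ask whether the dependence on the action ever produces new equations
for $q$.

\subsection*{The inverse problem}

The classical inverse problem asks whether a system
\begin{equation}\label{eq:sode}
 \ddot q^i=f^i(t,q,\dot q)
\end{equation}
has a regular Lagrangian $L(t,q,v)$. Locally this is always so for $n=1$.
Douglas \cite{Dou} treated $n=2$, and geometric formulations for every $n$ are
given in \cite{Sar,CPT}.

The contact inverse problem was posed by de Le\'on, Gaset and Lainz \cite{LGL},
who allow changes of the action variable and give criteria for a vector field
on $\T Q\times\R$ to be Lagrangian. Massa and Pagani \cite{MP} study such changes
as gauge transformations, and discuss Herglotz Lagrangians that are gauge
equivalent to ordinary ones. To our knowledge, no system \eqref{eq:sode} was
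known that has a contact Lagrangian but no ordinary time-dependent one.

In field theory, Lagrangians of the form $L_0+\gamma_\alpha s^\alpha$ appear in
\cite{Laz}. In \cite{Riv} the inverse problem is solved, by means of an ansatz,
for a family of scalar equations. It is observed in \cite{GLMR} that $G=0$ does
not determine the $s^\alpha$. In \cite{LLK} this freedom is used to insert
prescribed coefficients in the equations, and many models are realized with
auxiliary fields. These works do not classify the equations that can occur.

\subsection*{Main results}

We say that $L$ \textbf{describes} the system \eqref{eq:sode} if its Hessian
$(L_{v^iv^j})$ is invertible and \eqref{eq:herglotz} is equivalent to
\eqref{eq:sode} together with $\dot s=L$. We call $L$ \textbf{convex} if the
Hessian is positive definite. The \textbf{degree} of $L$ is its degree as a
polynomial in $s$, so the ordinary Lagrangians are those of degree $0$. Two
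Lagrangians are \textbf{equivalent} if they are related by a change of action
$\tilde s=\varphi(t,q,s)$, that is,
$\tilde L=\varphi_t+v^i\varphi_{q^i}+\varphi_sL$.

\begin{mainthm}\label{thm:A}
There exist autonomous real-analytic systems \eqref{eq:sode}, each described by
an autonomous, analytic, convex contact Lagrangian $L$, of the following kinds.
\begin{enumerate}[\rm(1)]
\item For every $n\geq2$: $L$ has degree $1$, and there is no ordinary Lagrangian.
\item For every $n\geq2$: $L$ has degree $2$, and there is no Lagrangian of degree $\leq1$.
\item For every $n\geq3$: there is no Lagrangian that is polynomial in $s$.
\end{enumerate}
The nonexistence statements hold on every open set, and include time-dependent
Lagrangians.
\end{mainthm}

The next theorem shows that no further polynomial degrees occur. It also
explains why the usual examples do not exhibit this phenomenon. The Jacobi
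endomorphism $\Phi(t)$ is recalled in Section~\ref{sec:connections}.

\begin{mainthm}\label{thm:B}
Let $n\geq2$ and let $L$ describe a system \eqref{eq:sode}.
\begin{enumerate}[\rm(1)]
\item $L$ is locally equivalent to an ordinary Lagrangian if, and only if, its
Hessian is locally a function times a matrix independent of $s$. This holds if
$L$ is a quadratic polynomial in the velocities. It also holds if, along every
arc of a solution, only scalar matrices commute with all the $\Phi(t)$.
\item Suppose that $L$ is polynomial in $s$, or that $L$ is convex and the
$\Phi(t)$ have no common real eigenvector along any arc of a solution. Then,
near every point of an open dense set, $L$ is equivalent to a Lagrangian of
degree $\leq2$.
\end{enumerate}
\end{mainthm}

For fields the answer is the opposite. The hypotheses (H1) and (H2) below are
stated in Section~\ref{sec:fields}. They hold for every regular Lagrangian with
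a noncharacteristic direction, and for Maxwell's Lagrangian.

\begin{mainthm}\label{thm:C}
Let $k\geq2$ and let $L$, defined on a box, satisfy {\rm(H1)} and {\rm(H2)}. The
following are equivalent.
\begin{enumerate}[\rm(1)]
\item The equations for the fields $q$ do not involve the action variables.
\item A change $\tilde s^\alpha=e^{-h(x,q)}s^\alpha$ transforms $L$ into
$L_0(x,q,v)+\gamma_\alpha(x)\tilde s^\alpha$.
\end{enumerate}
If $L$ is analytic and the hyperplanes $x^1=\mathrm{const}$ are
noncharacteristic, they are also equivalent to:
\begin{enumerate}[\rm(3)]
\item The fields $q$ are determined by the Cauchy data of $(q,s)$.
\end{enumerate}
If $L$ is autonomous and satisfies these conditions, the $\gamma_\alpha$ are
constant and $q$ obeys the Euler--Lagrange equations of
$e^{-\gamma_\alpha x^\alpha}L_0(q,v)$.
\end{mainthm}

These results concern the given variables $q$. They do not exclude descriptions
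with auxiliary unknowns, such as that of Burgers' equation in \cite{Riv}, or
mechanical systems in which $s$ is a physical variable acting on $q$.

\subsection*{Structure of the paper}

Sections \ref{sec:connections}--\ref{sec:examples} deal with mechanics. In
Section~\ref{sec:connections} we identify contact Lagrangians with certain
nonlinear connections on the space of solutions. Theorem~\ref{thm:B} is proved
in Section~\ref{sec:reduction} and Theorem~\ref{thm:A} in
Section~\ref{sec:examples}. Sections \ref{sec:fields} and
\ref{sec:field-examples} deal with field theory, and are independent of the
preceding ones.

All objects are smooth and domains are shrunk when necessary. Subscripts $t$,
$q$, $v$, $s$ denote partial derivatives, and crossed repeated indices are summed.

\section{Contact Lagrangians and connections}\label{sec:connections}

An ordinary Lagrangian corresponds to a symplectic form on the space of
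solutions that vanishes on certain submanifolds \cite{CPT}. In this section we
show that, for contact Lagrangians, the symplectic form is replaced by the
curvature of a nonlinear connection. The point of view is analogous to that of
the pseudopotentials of Wahlquist and Estabrook \cite{WE}.

\begin{dfn}
Let $M$ be a manifold and $I$ an interval with coordinate $s$. A
\textbf{connection} on $M\times I$ is the kernel of a form $\eta=\d s-A$, where
$A$ is a $1$-form on $M$ depending on $s$. The \textbf{horizontal lift} of a
vector field $Y$ on $M$ is $\hat Y=Y+A(Y)\partial_s$. The \textbf{curvature} is
the $s$-dependent $2$-form
\[
 F(Y,Z)=\eta([\hat Y,\hat Z])=\hat Y(A(Z))-\hat Z(A(Y))-A([Y,Z])\,.
\]
A \textbf{symmetry} is a vector field $Y$ on $M\times I$ that preserves
$\ker\eta$ and projects to a vector field $\bar Y$ on $M$.
\end{dfn}

Thus $F=\d_MA+A\wedge A_s$. We write $\bF=F\partial_s$, a $2$-form with values
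in the vector fields on $I$. It does not depend on the fibre coordinate. The
\textbf{degree} of a connection, or of a symmetry, is the degree in $s$ of $A$,
or of the $\partial_s$-component.

\begin{rmrk}\label{rmk:riccati}\rm
For $d=0,1,2$ the vector fields on $I$ of degree $\leq d$ form a Lie algebra
$\fl_d$. It generates the translations, the affine maps and the M\"obius maps,
respectively. Parallel transport for a connection of degree $\leq d$ takes place
in this group. A change of fibre coordinate with values in this group preserves
the property of having degree $\leq d$.
\end{rmrk}

Let $S$ be the $2n$-dimensional manifold of solutions of \eqref{eq:sode} near a
given one. Let $q_t\colon S\to\R^n$ be the position at time $t$, and put
$K_t=\ker\T q_t$.

\begin{dfn}
A connection on an open subset of $S\times I$ is \textbf{admissible} if $F$ is
nondegenerate and vanishes on $K_t$ for all $t$ in some interval.
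\end{dfn}

\begin{prop}\label{prop:dictionary}
Every Lagrangian describing \eqref{eq:sode} defines an admissible connection,
of no larger degree if the Lagrangian is polynomial. Conversely, every
admissible connection comes locally, after a change of fibre coordinate, from a
Lagrangian, which is unique up to equivalence. If the connection has degree
$\leq d\leq2$, the Lagrangian can be chosen of degree $\leq d$.
\end{prop}

\begin{proof}
Let $\Gamma=\partial_t+v^i\partial_{q^i}+f^i\partial_{v^i}$. On the space of the
variables $(t,q,v)$ consider a connection with $A(\partial_{v^i})=0$, and write
$A=L\,\d t+p_i(\d q^i-v^i\d t)$. Then $F(\partial_{v^i},\partial_{v^j})=0$ and
\begin{equation}\label{eq:components}
 F(\partial_{v^i},\Gamma)=L_{v^i}-p_i\,,\quad
 F(\Gamma,\partial_{q^i})=\hat\Gamma(p_i)-L_{q^i}-L_sp_i\,,\quad
 F(\partial_{v^i},\partial_{q^j})=\frac{\partial p_j}{\partial v^i}\,.
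\end{equation}
Hence $i(\Gamma)F=0$ if, and only if, $p_i=L_{v^i}$ and the solutions of
\eqref{eq:sode} satisfy \eqref{eq:herglotz}.

If $L$ describes the system, take $p_i=L_{v^i}$. Then $\hat\Gamma$ preserves
$\ker\eta$, so its flow identifies the restrictions of the connection to the
slices $t=\mathrm{const}$. Each slice is a copy of $S\times I$ in which $K_t$ is
spanned by the $\partial_{v^i}$. By \eqref{eq:components}, the restriction to a
slice is admissible.

Conversely, pull an admissible connection back to the space $(t,q,v)$. Then
$i(\Gamma)F=0$, and the connection is flat along the submanifolds
$(t,q)=\mathrm{const}$. Take as new fibre coordinate the result of parallel
transport along these submanifolds to a fixed velocity $v_0$. Now
$A(\partial_{v^i})=0$, and \eqref{eq:components} shows that $L=A(\Gamma)$
describes the system. Two fibre coordinates with $A(\partial_{v^i})=0$ are
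related by $\tilde s=\varphi(t,q,s)$, which gives uniqueness. The last assertion
follows from Remark~\ref{rmk:riccati}.
\end{proof}

If the pulled-back connection is analytic, or has coefficients independent of
$t$, the Lagrangian constructed in this proof has the same property.

Fix $z\in S$ and let $\lambda(t)=\T_zq_t\colon\T_zS\to\R^n$. The map
$(\lambda,\dot\lambda)$ is an isomorphism, so $\lambda$ satisfies a linear
second-order equation. Multiplying $\lambda$ by a suitable invertible matrix
depending on $t$, we can write this equation as
\[
 \ddot\lambda=-\Phi(t)\lambda\,.
\]
The matrix $\Phi(t)$ is the \textbf{Jacobi endomorphism}. Up to conjugation by a
constant matrix, it depends only on the curve $K_t=\ker\lambda(t)$. The
following lemma is a form of the algebraic Helmholtz conditions \cite{Dou,Sar}.

\begin{lem}\label{lem:jacobi}
Let $\omega$ be a $2$-form on $\T_zS$ that vanishes on $K_t$ for all $t$ in an
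interval. Then $\omega=g_{ij}\dot\lambda^i\wedge\lambda^j$, where $g$ is a
constant symmetric matrix and every $g\Phi(t)$ is symmetric.
\end{lem}

\begin{proof}
Write $\omega=g_{ij}(t)\dot\lambda^i\wedge\lambda^j+h_{ij}(t)\lambda^i\wedge\lambda^j$,
with $h$ skew-symmetric. Differentiating,
\[
 0=g_{ij}\dot\lambda^i\wedge\dot\lambda^j+(\dot g+2h)_{ij}\dot\lambda^i\wedge\lambda^j
 +(\dot h-\Phi^{T}g)_{ij}\lambda^i\wedge\lambda^j\,.
\]
So $g$ is symmetric. Then $\dot g=-2h$ forces $\dot g=h=0$, and $\Phi^Tg$ is
symmetric.
\end{proof}

\begin{rmrk}\label{rmk:blocks}\rm
We shall use two consequences.
\begin{enumerate}[(a)]
\item If $\omega$ is the curvature of the connection of $L$, then by
\eqref{eq:components} the matrix $g$ is congruent to the Hessian of $L$ on the
chosen slice, through a matrix independent of $s$.
\item Suppose that, up to an invertible matrix, $\lambda$ splits into blocks
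$\lambda_a$, each satisfying its own second-order equation. Suppose also that
their Jacobi endomorphisms $\Phi_a$ have pairwise disjoint spectra. Then
$\Phi_a^Tg_{ab}=g_{ab}\Phi_b$ gives $g_{ab}=0$ for $a\neq b$. Hence the
subspaces $E_a=\bigcap_{b\neq a}(\ker\lambda_b\cap\ker\dot\lambda_b)$ are
$\omega$-orthogonal.
\end{enumerate}
\end{rmrk}

\section{Reduction of the dependence on the action}\label{sec:reduction}

In this section we prove Theorem~\ref{thm:B}. We use Lie's classification
\cite[Chapter~2]{Olv}: a finite-dimensional Lie algebra of vector fields on an
interval, not all vanishing at a point, is equal near that point to $\fl_0$,
$\fl_1$ or $\fl_2$ in a suitable coordinate.

\begin{lem}\label{lem:lie}
Consider a connection on $S\times I$ whose curvature is nowhere zero. Suppose
that the span of $\{F(z,s)\mid s\in I\}$ has constant dimension $m$, and that
for a basis $\omega_a$ of this span and covectors $\xi^a$,
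\begin{equation}\label{eq:injective}
 \omega_a\wedge\xi^a=0\quad\Longrightarrow\quad\xi^a=0\ \text{ for all }a\,.
\end{equation}
Then, near every point, the connection has degree $\leq2$ in a suitable fibre
coordinate. If $m=1$, it has degree $0$.
\end{lem}

\begin{proof}
Choose a local frame $\omega_a=F(\cdot,s_a)$ and write $\bF=\sum_a\omega_a\otimes V_a$.
Let $\fv_z$ be the span of the vector fields $V_a(z)$ on $I$. For vertical
vector fields put $\nabla_YV=[\hat Y,V]$. The Jacobi identity gives
\[
 \sum_a\big(\d\omega_a\otimes V_a+\omega_a\wedge\nabla V_a\big)=0\,,\qquad
 [\nabla_Y,\nabla_Z]V-\nabla_{[Y,Z]}V=[\bF(Y,Z),V]\,.
\]
Apply to the first identity any linear functional that vanishes on $\fv_z$. By
\eqref{eq:injective}, $\nabla V_a$ takes values in $\fv$. Thus $\fv$ is
invariant under parallel transport. The $\bF(Y,Z)$ span $\fv_z$, so by the second
identity $\fv_z$ is a Lie algebra. By Lie's classification we may assume that
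$\fv_{z_0}=\fl_d$ near a given point $(z_0,s_0)$, with $d=0$ if $m=1$.

Take coordinates on $S$ centred at $z_0$, and extend the fibre coordinate by
parallel transport along rays. Then $\fv_z=\fl_d$ for all $z$, and $A$ vanishes
on the radial vector field. Therefore
$A_z(Y)=\int_0^1\tau F_{\tau z}(z,Y)\,\d\tau$ has degree $\leq d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\,{\rm(1)}]
A change of action multiplies the Hessian by $\varphi_s$, so the condition is
necessary. If it holds, then $m=1$ by Remark~\ref{rmk:blocks}(a). Condition
\eqref{eq:injective} holds for a nondegenerate form in dimension $2n\geq4$. We
conclude by Lemma~\ref{lem:lie} and Proposition~\ref{prop:dictionary}.

If $g_0$ and $g$ are as in Lemma~\ref{lem:jacobi} and $g_0$ is invertible, then
$g_0^{-1}g$ commutes with every $\Phi(t)$. This proves the last assertion.

Finally, let $L$ be quadratic in $v$, with Hessian $g(t,q,s)$, and put
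$N=g^{-1}g_s$. By \eqref{eq:herglotz}, $f$ is a polynomial in $v$ of degree
$\leq3$, with cubic part $f_3=\frac12g_s(v,v)v-\frac12g(v,v)Nv$. Fix $(t,q)$.
The polynomial
\[
 f_3\wedge v=-\tfrac12g(v,v)\,Nv\wedge v
\]
does not depend on $s$. If it vanishes, $N$ is scalar for all $s$. Otherwise the
quadratic forms $g(v,v)$, for all $s$, divide one nonzero polynomial. Such a
polynomial has finitely many divisors up to scalars, so by continuity these
forms are proportional. In both cases the condition on the Hessian holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}\,{\rm(2)}]
\emph{The convex case.} The dimension $m$ is lower semicontinuous and bounded,
hence locally constant on an open dense set. It suffices to check
\eqref{eq:injective}.

Let $g_0$ be the positive definite matrix that corresponds to $F(z,s_0)$, and
let $\cA$ be the unital algebra generated by the $\Phi(t)$. These are
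$g_0$-self-adjoint, so $\cA$ is semisimple. In each simple factor of $\cA$ some
$\Phi(t)$ is not scalar, since there is no common eigenvector. It therefore has
a spectral projection different from $0$ and from the unit of that factor. Let
$e\in\cA$ be the sum of these projections, one for each factor. Both $e$ and
$1-e$ generate $\cA$ as a two-sided ideal.

Every $g$ as in Lemma~\ref{lem:jacobi} has the form $g_0C$, with $C$ commuting
with $\cA$. Hence the images of $e$ and $1-e$ are $g$-orthogonal. If $g$
vanishes on the image of $e$, then $Ce=0$, and so $C=0$. The same holds for
$1-e$. Through $(\lambda,\dot\lambda)$ we obtain a splitting $\T_zS=T'\oplus T''$
that is orthogonal for all the $\omega_a$. Moreover, no nonzero combination of
the $\omega_a$ vanishes on either summand.

Now evaluate $\omega_a\wedge\xi^a=0$ on $Y\in T'$ and two vectors of $T''$. The
form $\xi^a(Y)\omega_a$ vanishes on $T''$, so $\xi^a(Y)=0$. Exchanging $T'$ and
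$T''$ gives \eqref{eq:injective}.

\emph{The polynomial case.} On an open dense set the degree $d$ is locally
constant. Suppose that $d\geq3$, and write $L=\mu P$, with $\mu\neq0$ independent
of $s$ and $P=\sum c_js^j$ monic. Equation \eqref{eq:herglotz} reads
\begin{equation}\label{eq:poly}
 \Gamma(L_{v^i})-L_{q^i}+\mu^2\big(PP_{v^is}-P_sP_{v^i}\big)=0\,.
\end{equation}
If $P_{v^i}\neq0$ has degree $l<d$, the last term has degree $d+l-1$. Hence
$l\leq1$, and the $c_j$ with $j\geq2$ do not depend on $v$. After a translation
of $s$ by a function of $(t,q)$ we may assume that $c_{d-1}=0$. The coefficient
of $s^{d-1}$ in \eqref{eq:poly} then shows that $c_0$ does not depend on $v$.
For $j\neq1$, the coefficient of $s^j$ is
\[
 \big(\Gamma(\mu_{v^i})-\mu_{q^i}\big)c_j
 -\mu^2\partial_{v^i}\!\left(\frac{\Gamma c_j}{\mu}\right)
 +(1-j)\mu^2c_j\,\partial_{v^i}c_1=0\,.
\]
Subtracting $c_j$ times the equation for $j=d$, we find that
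$\Gamma c_j/\mu-(d-j)c_jc_1$ does not depend on $v$.

Suppose that $c_j\neq0$ for some $j\neq1,d$. Then $\mu c_1$ is a function of
$(t,q)$ times $\mu$, plus a function affine in $v$. So the Hessian of $L$ is a
multiple of that of $\mu$, and part (1) applies. If instead all these $c_j$
vanish on an open set, then $L=\mu s^d+\mu c_1s$ there. Where $s\neq0$, the
change $\tilde s=s^{1-d}$ gives a Lagrangian of degree $\leq1$.
\end{proof}

\section{Examples in mechanics}\label{sec:examples}

This section contains the proof of Theorem~\ref{thm:A}. We begin with an explicit
example. Then we describe a construction that forces every admissible connection
to have prescribed symmetries, and we apply it to two families of models.

\subsection*{A driven particle with friction}

On the domain $x>0$, $w=\dot x>0$, put $\ell=wx^{-2}e^{-wx}$ and consider
\begin{equation}\label{eq:explicit}
 \ddot x=0\,,\qquad \ddot y+\dot x^2\dot y=-\dot x^2(2+x\dot x)\,x^{-3}e^{-x\dot x}\,.
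\end{equation}

\begin{prop}\label{prop:explicit}
The Lagrangian
\[
 L=\frac{(\dot y-\ell)^2}{2w^2}-\ell y-w^2s
\]
describes \eqref{eq:explicit} on the nonempty open set where it is convex. The
system has no ordinary Lagrangian on any open set.
\end{prop}

\begin{proof}
The Lagrangian is convex when $s$ is negative and $|s|$ is large. Put
$p=(\dot y-\ell)/w^2$, $a=y+p$ and $\tilde s=s+p^2/2$. The Herglotz equation for
$y$ is $\dot p=-w^2p-\ell$, that is, $\dot a=0$. It implies
$\dot{\tilde s}=-w^2\tilde s-a\ell$. We have $L_w=-2w\tilde s-a\ell_w$ and
$L_x=-a\ell_x$, and a direct computation gives
\[
 w\ell_{xw}-\ell_x+w^2\ell_w-2w\ell=0\,.
\]
So the Herglotz equation for $x$ reduces to $(2\tilde s+a\ell_{ww})\dot w=0$.
Where $L$ is regular we obtain $\dot w=0$ and $\ddot y+w^2\dot y=w\ell_x$, which
is \eqref{eq:explicit}.

The general solution is $x=\xi+wt$, $y=a-e^{-wx}(c+1/x)$, so $(\xi,w,a,c)$ are
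coordinates on $S$. At fixed $t$,
\[
 \d x=\d\xi+t\,\d w\,,\qquad \d y\equiv\d a-e^{-wx}\beta\pmod{\d x}\,,\qquad
 \beta=\d c+c(w\,\d\xi-\xi\,\d w)-\d w\,.
\]
These two blocks have Jacobi endomorphisms $0$ and $-w^4/4$. By
Remark~\ref{rmk:blocks}(b), an ordinary Lagrangian would give a closed form
$F=\nu\,\d\xi\wedge\d w+\mu\,\d a\wedge\beta$ with $\mu\neq0$. The vector fields
\[
 H_1=\partial_\xi-wc\,\partial_c\,,\qquad H_2=\partial_w+(1+\xi c)\partial_c
\]
annihilate $\d a$ and $\beta$. Since $F$ is closed, they preserve the area form
$\mu\,\d a\wedge\d c$ on the surfaces $(\xi,w)=\mathrm{const}$. The same is then
true of $[H_1,H_2]=(2c+w)\partial_c$ and of $[H_1,[H_1,H_2]]=w^2\partial_c$.
The latter gives $\partial\mu/\partial c=0$, and then the former gives $\mu=0$.
This is a contradiction.
\end{proof}

\subsection*{Systems with prescribed symmetries}

Let $P=\R^{2n-2}$, with coordinates $c=(a,b,r^j,p_j)$, $j=1,\dots,n-2$. Consider
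on $P\times I$ a connection
\[
 \eta_P=\d s-\phi(b,s)\,\zeta\,,\qquad \zeta=\d a+p_j\d r^j\,,
\]
where $\phi$ is analytic. We work near the point where $b=1$ and the other
coordinates vanish, and we assume that $\phi>0$ and $\phi_b>0$ there. Define maps
$\mathrm y_x\colon P\to\R^{n-1}$, depending on a parameter $x$, by
\[
 \mathrm y^j=r^j\cos x+p_j\sin x\,,\qquad
 \mathrm y^0=(a+\Sigma)\cos2x+b\sin2x\,,\qquad
 \Sigma=\tfrac12\sum_j(p_jr^j-\mathrm y^j\partial_x\mathrm y^j)\,.
\]
Since $\zeta=\d(a+\Sigma)+\sum_j\partial_x\mathrm y^j\,\d\mathrm y^j$, the
differential of $\mathrm y_x$ is, up to an invertible matrix,
\[
 \lambda_1^j=\cos x\,\d r^j+\sin x\,\d p_j\,,\qquad
 \lambda_2=\cos2x\,\zeta+\sin2x\,\d b\,.
\]
With $x$ as time, these blocks have Jacobi endomorphisms $1$ and $4$. The
corresponding subspaces are
\[
 E_1=\ker\zeta\cap\ker\d b\,,\qquad E_2=\langle\partial_a,\partial_b\rangle\,.
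\]
The curvature of $\eta_P$ is
\begin{equation}\label{eq:FP}
 F_P=\phi\,\d\zeta+\phi_b\,\d b\wedge\zeta
 =\phi\sum_j\dot\lambda_1^j\wedge\lambda_1^j+\tfrac12\phi_b\,\dot\lambda_2\wedge\lambda_2\,.
\end{equation}
It vanishes on the fibres of every $\mathrm y_x$.

\begin{prop}\label{prop:twist}
Let $Y_1,\dots,Y_N$ be analytic symmetries of $\eta_P$ whose projections preserve
$E_1$ and $E_2$, with $\eta_P(Y_1)<0$. There is an autonomous analytic system
with $n$ degrees of freedom that has the following properties.
\begin{enumerate}[\rm(1)]
\item It is described by an autonomous, analytic, convex Lagrangian. This has
degree $\leq d\leq2$ if $\eta_P$ and the $Y_j$ have degree $\leq d$.
\item Suppose that on some open set it is described by a Lagrangian of degree
$\leq d\leq2$. Then some open subset of $P\times\R$ carries a connection $\eta'$
of degree $\leq d$ whose curvature $F'$ is nondegenerate and satisfies
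$F'(E_1,E_2)=0$. Moreover, each $\bar Y_j$ is the projection of a symmetry of
$\eta'$ of degree $\leq d$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The system.} Put $Z(u)=\sum_{j=1}^N(u-1)^jY_j/j!$. Let $\Psi_{x,u}$ be the
flow, from time $1$ to time $u$, of the $u$-dependent vector field $x\bar Z(u)$
on $P$. Define $y(x,u,c)=\mathrm y_x(\Psi_{x,u}^{-1}(c))$, so that
\begin{equation}\label{eq:transport}
 \partial_uy+x\bar Z(u)y=0\,.
\end{equation}
For $(\sigma,u)$ near $(0,1)$ and $t$ near $0$, consider the curves
\[
 x(t)=(t+\sigma)/u\,,\qquad y(t)=y(x(t),u,c)\,.
\]
The map $(x,u,c)\mapsto(x,\dot x,y,\dot y)=(x,1/u,y,\partial_xy/u)$ is a local
diffeomorphism at $u=1$. Also, $\ddot x=0$ and $\ddot y$ is a function of
$(x,u,c)$. So these curves are the solutions of an autonomous system, and
$(\sigma,u,c)$ are coordinates on $S$.

Let $\cH=\langle\partial_u,\partial_\sigma+\bar Z(u)\rangle$, and let
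$\pi\colon\T S\to\T P$ be the projection along $\cH$. At fixed $t$, using
\eqref{eq:transport},
\[
 u\,\d x=\d\sigma-x\,\d u=:\lambda_0\,,\qquad
 \d y\equiv\partial_cy\circ\pi\pmod{\lambda_0}\,.
\]
Since $\Psi_{x,u}$ preserves $E_1$ and $E_2$, the linearized system splits into
blocks with subspaces $\cH$, $E_1$ and $E_2$. At $u=1$ their Jacobi
endomorphisms are $0$, $1$ and $4$. We restrict to a neighbourhood in which their
spectra remain disjoint.

\emph{Proof of} (1). Let $\eta=\eta_P-\eta_P(Z(u))\,\d\sigma$. The horizontal
lifts of the generators of $\cH$ are $\partial_u$ and $\partial_\sigma+Z(u)$.
They preserve the connection on the factor $P\times I$. Hence
\[
 F=\eta_P(\partial_uZ)\,\d u\wedge\d\sigma+\pi^\ast F_P
  =-u\,\eta_P(\partial_uZ)\,\dot\lambda_0\wedge\lambda_0+\pi^\ast F_P\,.
\]
The space $K_t$ is the sum of a line in $\cH$ and of $\ker\partial_cy\subset\T P$.
The form $F_P$ vanishes on the latter, because $\Psi_{x,u}$ lifts to an
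automorphism of $\eta_P$. So $\eta$ is admissible. At $u=1$ we have
$\partial_uZ=Y_1$, and by \eqref{eq:FP} the matrix $g$ is positive definite.
Finally, $\sigma=ux-t$ and the coefficients of $\eta$ do not involve $\sigma$.
Proposition~\ref{prop:dictionary} now gives the required Lagrangian.

\emph{Proof of} (2). The given Lagrangian defines an admissible connection of
degree $\leq d$ on an open subset of $S\times\R$. By Remark~\ref{rmk:blocks}(b),
the subspaces $\cH$, $E_1$, $E_2$ are orthogonal for its curvature.

Let $H_1$ and $H_2$ be the horizontal lifts of $\partial_u$ and
$\partial_\sigma+\bar Z(u)$. These two vector fields preserve $\T P$, and the
curvature vanishes on $\cH\times\T P$. Hence $H_1$ and $H_2$ preserve the
horizontal lift of $\T P$. So do the brackets $(\operatorname{ad}H_1)^jH_2$,
$j=1,\dots,N$, which have degree $\leq d$ and project to
$\partial_u^j\bar Z(u)$.

Let $\eta'$ be the restriction of the connection to a slice
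$(\sigma,u)=\mathrm{const}$. The brackets are tangent to this slice, so they are
symmetries of $\eta'$. On the slice, each $\bar Y_j$ is a linear combination of
$\partial_u\bar Z,\dots,\partial_u^N\bar Z$ with constant coefficients. This
proves the claim.
\end{proof}

\subsection*{Three or more degrees of freedom}

Let $n\geq3$ and $\kappa\in\{1,2,3\}$. Take $\phi=(s+b)^\kappa$, with the
symmetries
\[
 Y_1=\partial_b-\partial_s\,,\quad
 Y_2=b\partial_b+s\partial_s+(1-\kappa)(a\partial_a+p_j\partial_{p_j})\,,\quad
 \partial_a\,,\quad\partial_{r^j}\,,\quad\partial_{p_j}-r^j\partial_a\,.
\]
The vector field $Y_2$ multiplies $\eta_P$ by a constant and the others preserve
it. Proposition~\ref{prop:twist} gives a system with a convex Lagrangian, of
degree $\leq\kappa$ if $\kappa\leq2$.

\begin{prop}\label{prop:kappa}
This system has no Lagrangian of degree $\leq\kappa-1$ on any open set.
\end{prop}

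\begin{proof}
Suppose that it has one. Put $d=\kappa-1$ and take $\eta'$ as in
Proposition~\ref{prop:twist}(2). Consider the sections $e_1=\partial_{p_1}$ and
$e_2=\partial_{r^1}-p_1\partial_a$ of $E_1$. Since $[e_1,e_2]=-\partial_a$,
\[
 U:=\bF'(e_1,e_2)=[\hat e_1,\hat e_2]+\hat\partial_a\,.
\]
The vector field $\partial_b$ commutes with $e_i$, and $F'(\partial_b,e_i)=0$.
So $\hat\partial_b$ commutes with $\hat e_i$, and therefore
\begin{equation}\label{eq:Uprime}
 [\hat\partial_b,U]=\bF'(\partial_b,\partial_a)\neq0\,.
\end{equation}
The inequality holds because $F'$ is nondegenerate on $E_2$.

Fix a segment $C$ parallel to the $b$-axis in the domain of $\eta'$. Add to
$\bar Y_2$ a constant combination of
$\partial_a,\partial_{r^j},\partial_{p_j}-r^j\partial_a$, so that the resulting
vector field $\bar D$ equals $b\partial_b$ on $C$. Then
\[
 [\partial_b,e_i]=0\,,\qquad[\bar D,e_1]=(\kappa-1)e_1\,,\qquad
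 [\bar D,e_2]=0\,,\qquad[\bar D,\partial_b]=-\partial_b\,.
\]
Let $T$ and $D$ be symmetries of $\eta'$ of degree $\leq d$ that project to
$\partial_b$ and $\bar D$. A symmetry $Y$ satisfies
$[Y,\hat X]=\widehat{[\bar Y,X]}$ for every $X$. Hence $[T,U]=0$ and
$[D,U]=(\kappa-1)U$.

On $C\times I$ choose the fibre coordinate by parallel transport, so that
$\hat\partial_b=\partial_b$. By Remark~\ref{rmk:riccati}, $U$ is a curve $U(b)$ in
$\fl_d$. Also $T=\partial_b+\tau$ and $D=b\partial_b+\delta$, with
$\tau,\delta\in\fl_d$. These do not depend on $b$, because $[T,\partial_b]=0$ and
$[D,\partial_b]=-\partial_b$. Put $h=\delta-b\tau$, and denote by a prime the
derivative in $b$. Then
\[
 U'=-[\tau,U]\,,\qquad[h,U]=(\kappa-1)U\,,\qquad[h,U']=(\kappa-2)U'\,,
\]
where the third relation follows by differentiating the second. By
\eqref{eq:Uprime}, $U'\neq0$, and so $U\neq0$. We distinguish three cases.
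\begin{itemize}
\item If $\kappa=1$, then $\fl_0$ is abelian, so $U'=0$.
\item If $\kappa=2$, both $U=[h,U]$ and $U'$ lie in the one-dimensional algebra
$[\fl_1,\fl_1]$. But they are eigenvectors of $\operatorname{ad}h$ with different
eigenvalues.
\item If $\kappa=3$, then $\operatorname{ad}h$ has the eigenvalues $1$ and $2$ on
$\fl_2\cong\mathfrak{sl}_2(\R)$. But its spectrum has the form $\{0,\nu,-\nu\}$.
\end{itemize}
Each case is a contradiction.
\end{proof}

\subsection*{Two degrees of freedom}

Let $n=2$, so that $\zeta=\d a$ and $E_1=0$, and take $\phi=s^2+b$. For every
function $\xi(a)$, the vector field
\[
 Y_\xi=\xi\,\partial_a-\big(2\xi'b+\tfrac12\xi'''\big)\partial_b
 -\big(\xi's+\tfrac12\xi''\big)\partial_s
\]
satisfies $\mathcal L_{Y_\xi}\eta_P=-\xi'\eta_P$. This is the classical action of
vector fields on Riccati equations, and
$[\bar Y_\xi,\bar Y_\chi]=\bar Y_{\xi\chi'-\chi\xi'}$. We apply
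Proposition~\ref{prop:twist} to the four symmetries with $\xi=1,a,a^2,a^3$. The
resulting system has a convex Lagrangian of degree $\leq2$.

\begin{prop}\label{prop:riccati}
This system has no Lagrangian of degree $\leq1$ on any open set.
\end{prop}

\begin{proof}
First, no nonzero form $\mu\,\d a\wedge\d b$ is invariant under the four fields
$\bar Y_\xi$. Indeed, $\xi=1$, $a$ and $a^3$ give successively $\mu_a=0$,
$2b\mu_b+\mu=0$ and $\mu_b=0$.

Suppose that there is a Lagrangian of degree $\leq1$.
Proposition~\ref{prop:twist}(2) gives $\eta'=\d s-sA_1-A_0$, with symmetries
$\bar Y_\xi+(h_1s+h_0)\partial_s$. Invariance of $\ker\eta'$ implies
$\mathcal L_{\bar Y_\xi}A_1=\d h_1$. So $\d A_1$ is invariant, and hence zero.
After rescaling $s$ we may assume that $A_1=0$. Then each $h_1$ is constant, and
$F'=\d A_0$ satisfies $\mathcal L_{\bar Y_\xi}F'=h_1F'$. Therefore the brackets
of the four fields preserve $F'$. Each of the four is a multiple of such a
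bracket, so $F'=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $n=2$, parts (1) and (2) are Propositions \ref{prop:explicit} and
\ref{prop:riccati}. For $n\geq3$ they are Proposition~\ref{prop:kappa} with
$\kappa=1$ and $\kappa=2$. For part (3) take $\kappa=3$. By
Theorem~\ref{thm:B}(2), a polynomial Lagrangian would yield one of degree
$\leq2$ on some open set, which Proposition~\ref{prop:kappa} excludes.
\end{proof}

\section{The inverse problem for $k$-contact Lagrangians}\label{sec:fields}

In this section we prove Theorem~\ref{thm:C}. We show that (1) and (3) imply the
same infinitesimal condition, and then we solve this condition for $L$.

Let $k\geq2$. We regard $E_i$ and $G$ as functions of
$(x,q,v,w,s,s^\alpha_\beta)$, where $w^i_{\alpha\beta}$ stands for the second
derivatives of $q$ and $s^\alpha_\beta$ for $\partial s^\alpha/\partial x^\beta$.
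Let $\cE$ be the set defined by \eqref{eq:field}, and put
$W^{\alpha\beta}_{ij}=L_{v^i_\alpha v^j_\beta}$. The hypotheses of the theorem
are the following.
\begin{enumerate}
\item[(H1)] At every point, the map
$w\mapsto\big(W^{\alpha\beta}_{ij}w^j_{\alpha\beta}\big)_i\in\R^n$ is onto.
\item[(H2)] The vector fields $\partial_{v^i_\alpha}$ and
$\partial_{q^i}+L_{v^i_\alpha}\partial_{s^\alpha}$, with their iterated brackets,
span the tangent spaces of the slices $x=\mathrm{const}$.
\end{enumerate}
The first says that the equations are of second order. It holds if the
hyperplanes $x^1=\mathrm{const}$ are \textbf{noncharacteristic}, that is, if
$\det(W^{11}_{ij})\neq0$. The second says that the contact distribution is
bracket generating. It holds if $L$ is regular, since the first brackets are the
fields $W^{\alpha\beta}_{ij}\partial_{s^\alpha}$.

\begin{dfn}
The equations for $q$ \textbf{do not involve the action variables} if, for each
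$(x,q,v)$, the set of solutions $w$ of $E_i=0$ is the same for all
$(s,s^\alpha_\beta)$ with $G=0$.

The fields are \textbf{determined by the Cauchy data} if there is an integer $N$
with the following property. Whenever two germs $(q,s)$ and $(q',s')$ of analytic
solutions at a point $x_0$ agree to order $N$ along the hyperplane $x^1=x^1_0$,
we have $q=q'$.
\end{dfn}

Condition (1) of Theorem~\ref{thm:C} clearly implies the following one.
\begin{enumerate}
\item[$(\ast)$] At each point of $\cE$, the differential of each $E_i$ with
respect to $(s^\alpha,s^\alpha_\beta)$ is a multiple of that of $G$.
\end{enumerate}

\begin{prop}\label{prop:cauchy}
Let $L$ be analytic, with $\det(W^{11}_{ij})\neq0$. If the fields are determined
by the Cauchy data, then $(\ast)$ holds.
\end{prop}

\begin{proof}
Write $t=x^1$ and assume that $t=0$ at $x_0$. Once the analytic functions
$s^2,\dots,s^k$ are prescribed, equations \eqref{eq:field} can be solved for
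$\partial_t^2q$ and $\partial_ts^1$, and they are in Cauchy--Kovalevskaya form.
So a given point of $\cE$ over $x_0$ is the jet of an analytic solution $(q,s)$
on a box $B$.

Let $\sigma^\alpha$ be analytic functions on $B$ with
\begin{equation}\label{eq:linear}
 \partial_\alpha\sigma^\alpha=L_{s^\alpha}\sigma^\alpha\,,\qquad\sigma=O(t^{N+1})\,,
\end{equation}
where $L_{s^\alpha}$ is evaluated along $(q,s)$. Let
$(q_\varepsilon,s_\varepsilon)$ be the solution with
$s_\varepsilon^\alpha=s^\alpha+\varepsilon\sigma^\alpha$ for $\alpha\geq2$, and
with the same values of $q$, $\partial_tq$ and $s^1$ at $t=0$. It is analytic in
$(x,\varepsilon)$ near $(x_0,0)$. The recursion for its Taylor coefficients in $t$
shows that it agrees with $(q,s)$ to order $N$ along $t=0$. Hence
$q_\varepsilon=q$.

Differentiate $G=0$ at $\varepsilon=0$. We find that
$\partial_\varepsilon s^1_\varepsilon$ and $\sigma^1$ solve the same linear
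ordinary differential equation in $t$, with zero initial value. So they coincide.
Differentiating $E_i=0$ then gives
\begin{equation}\label{eq:linearE}
 \frac{\partial E_i}{\partial s^\alpha}\,\sigma^\alpha
 +\frac{\partial E_i}{\partial s^\alpha_\beta}\,\partial_\beta\sigma^\alpha=0
\end{equation}
near $x_0$. By analyticity this holds on all of $B$.

Now take $x_\ast\in B$ with $t\neq0$, and any $1$-jet at $x_\ast$ that satisfies
the linear equation in \eqref{eq:linear}. We claim that it is the jet of a
solution of \eqref{eq:linear}. For $\alpha\neq2$, let $\sigma^\alpha$ be $t^{N+2}$
times an affine function, with the prescribed jet. Obtain $\sigma^2$ by solving
the equation as a linear ordinary differential equation in $x^2$. Its initial
value on $x^2=x^2_\ast$ is chosen of the same form, with the prescribed value and
tangential derivatives. Since $t$ is only a parameter in this equation,
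$\sigma^2=O(t^{N+1})$. This proves the claim.

By \eqref{eq:linearE}, condition $(\ast)$ holds at the jet of $(q,s)$ at every
such $x_\ast$. By continuity it holds at $x_0$.
\end{proof}

\begin{prop}\label{prop:normal}
Assume {\rm(H1)}, {\rm(H2)} and $(\ast)$. Then $L$ has the normal form of
Theorem~\ref{thm:C}\,{\rm(2)}.
\end{prop}

\begin{proof}
By (H1), $\cE$ projects onto the domain of $L$. Comparing the coefficients of
$s^\beta_\alpha$ in $E_i$ and $G$, condition $(\ast)$ gives
\[
 L_{v^i_\alpha s^\beta}=b_i\,\delta^\alpha_\beta
\]
for some functions $b_i$. The symmetry of the third derivatives of $L$ implies
\[
 \frac{\partial b_i}{\partial v^j_\gamma}\,\delta^\alpha_\beta
 =\frac{\partial b_j}{\partial v^i_\alpha}\,\delta^\gamma_\beta\,,\qquad
 \frac{\partial b_i}{\partial s^\gamma}\,\delta^\alpha_\beta
 =\frac{\partial b_i}{\partial s^\beta}\,\delta^\alpha_\gamma\,.
\]
As $k\geq2$, we can take $\alpha=\beta\neq\gamma$. Hence $b_i=b_i(x,q)$, and
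\[
 L=L_0(x,q,v)+b_i(x,q)\,v^i_\alpha s^\alpha+c(x,q,s)\,.
\]
Write $c_\beta=c_{s^\beta}$, $c_{\alpha\beta}=c_{s^\alpha s^\beta}$ and
$B_{ji}=\partial b_i/\partial q^j-\partial b_j/\partial q^i$. The function
$E_i-b_iG$ does not contain the $s^\alpha_\beta$, and its derivative with respect
to $s^\beta$ does not contain $w$. By $(\ast)$, this derivative vanishes
identically. Computing it, we obtain
\begin{equation}\label{eq:key}
 \frac{\partial b_i}{\partial x^\beta}+v^j_\beta B_{ji}
 -\frac{\partial c_\beta}{\partial q^i}-c_{\alpha\beta}L_{v^i_\alpha}=0\,.
\end{equation}
Differentiating with respect to $v^j_\gamma$ gives
$\delta^\gamma_\beta B_{ji}=c_{\alpha\beta}W^{\alpha\gamma}_{ij}$. Therefore
\[
 c_{\beta\delta}B_{ji}=c_{\alpha\beta}c_{\gamma\delta}W^{\alpha\gamma}_{ij}\,.
\]
Under the exchange of $(i,\beta)$ and $(j,\delta)$, the right-hand side is
symmetric and the left-hand side is skew-symmetric. So $c_{\beta\delta}B_{ji}=0$.
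At each point, either some $c_{\beta\delta}$ is nonzero, or
$\delta^\gamma_\beta B_{ji}=0$. In both cases $B=0$. Thus $b_i=h_{q^i}$ for some
function $h(x,q)$.

Put $\tilde s^\alpha=e^{-h}s^\alpha$ and $\tilde L=e^{-h}(L-s^\alpha D_\alpha h)$.
A direct computation shows that
\begin{equation}\label{eq:gauge}
 \tilde G=e^{-h}G\,,\qquad\tilde E_i=e^{-h}(E_i-h_{q^i}G)\,,\qquad
 \d\tilde s^\alpha-\tilde L_{v^i_\alpha}\d q^i\equiv
 e^{-h}(\d s^\alpha-L_{v^i_\alpha}\d q^i)\pmod{\d x}\,.
\end{equation}
Hence $\tilde L$ satisfies the same hypotheses, and it has $\tilde b_i=0$. For
$\tilde L$, equation \eqref{eq:key} reads
\[
 \big(\partial_{q^i}+\tilde L_{v^i_\alpha}\partial_{\tilde s^\alpha}\big)\tilde c_\beta=0\,.
\]
The function $\tilde c_\beta$ is also independent of $v$. By (H2) it depends only
on $x$, say $\tilde c_\beta=\gamma_\beta(x)$. This is the normal form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
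By Propositions \ref{prop:cauchy} and \ref{prop:normal}, each of (1) and (3)
implies (2). Conversely, if (2) holds, then by \eqref{eq:gauge} the equations for
$q$ are
\begin{equation}\label{eq:normal}
 D_\alpha\frac{\partial L_0}{\partial v^i_\alpha}-\frac{\partial L_0}{\partial q^i}
 =\gamma_\alpha(x)\frac{\partial L_0}{\partial v^i_\alpha}\,.
\end{equation}
This gives (1). It also gives (3), by uniqueness in the Cauchy--Kovalevskaya
theorem. If $L$ is autonomous we can take $h=h(q)$. Then $L_0$ is autonomous, the
$\gamma_\alpha$ are constant, and \eqref{eq:normal} is the Euler--Lagrange system
of $e^{-\gamma_\alpha x^\alpha}L_0$.
\end{proof}

\begin{rmrk}\rm
In the autonomous normal form, a dissipation law
$D_\alpha J^\alpha=L_{s^\alpha}J^\alpha$ in the sense of \cite{Riv} is just the
conservation law of the current $e^{-\gamma_\beta x^\beta}J^\alpha$. In the
nonautonomous case, \eqref{eq:normal} comes from a weighted Lagrangian whenever
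$\gamma_\alpha\d x^\alpha$ is closed. The only further freedom is thus the choice
of a non-closed damping $1$-form.
\end{rmrk}

\section{Examples in field theory}\label{sec:field-examples}

Theorem~\ref{thm:C} makes it possible to decide which equations are $k$-contact.
We carry this out for a class that contains the elliptic and hyperbolic equations
treated in \cite{Riv}.

\begin{cor}
Let $k\geq2$ and let $(a^{\alpha\beta})$ be a constant invertible symmetric
matrix. The scalar equation $a^{\alpha\beta}u_{\alpha\beta}+f(u,u_\alpha)=0$ is
the field equation of an autonomous $k$-contact Lagrangian if, and only if,
\[
 f=c(u)\,a^{\alpha\beta}u_\alpha u_\beta+d^\alpha u_\alpha+e(u)\,,
\]
with constant $d^\alpha$. If nonautonomous Lagrangians are allowed, $f$ must still
be a polynomial of degree $\leq2$ in the $u_\alpha$, with quadratic part
proportional to $a^{\alpha\beta}u_\alpha u_\beta$.
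\end{cor}

\begin{proof}
A Lagrangian for this equation has $W^{\alpha\beta}=\mu a^{\alpha\beta}$ with
$\mu\neq0$. So (H1) and (H2) hold, and we may assume that it is in normal form.
The symmetry of the third derivatives gives
$\mu_{u_\gamma}a^{\alpha\beta}=\mu_{u_\alpha}a^{\gamma\beta}$, and hence $\mu$ does
not depend on the $u_\alpha$. Thus
$L_0=\frac12\mu a^{\alpha\beta}u_\alpha u_\beta+A^\alpha u_\alpha-V$, where $\mu$,
$A^\alpha$ and $V$ are functions of $(x,u)$. Equation \eqref{eq:normal} then has
the form in the last assertion. In the autonomous case it is
\[
 \mu a^{\alpha\beta}u_{\alpha\beta}+\tfrac12\mu'a^{\alpha\beta}u_\alpha u_\beta
 -\mu\gamma_\alpha a^{\alpha\beta}u_\beta+V'-\gamma_\alpha A^\alpha=0\,,
\]
which proves necessity. For sufficiency, take $A^\alpha=0$, $\mu'=2c\mu$,
$\gamma_\alpha a^{\alpha\beta}=-d^\beta$ and $V'=\mu e$.
\end{proof}

For instance, the nonlinearly damped wave equations
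\[
 u_{tt}-\Delta u+u_t^3=0\,,\qquad u_{tt}-\Delta u+u_t^2=0
\]
have no $k$-contact Lagrangian in the field $u$, autonomous or not. Quadratic
drag, which contact mechanics does describe through the parachute equation, is
therefore not available for strings or membranes.

\section*{Conclusions}

\subsection*{Summary of contributions}

The Herglotz principle describes strictly more mechanical systems than Hamilton's
principle, for every $n\geq2$. For $n\geq3$ the dependence on the action falls
into four distinct classes: degrees $0$, $1$, $2$, and nonpolynomial
(Theorems \ref{thm:A} and \ref{thm:B}). For $k\geq2$, determinism forces the
Lagrangian to be affine in the action up to equivalence, and autonomous
$k$-contact theories are weighted Lagrangian theories (Theorem~\ref{thm:C}).

\subsection*{Further research}

\begin{itemize}
\item We do not know whether Theorem~\ref{thm:A}(3) holds for $n=2$. Settling
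this would be a first step towards a contact version of Douglas's
classification, which we have not attempted.
\item Theorem~\ref{thm:C} does not cover higher-order Lagrangians, nor singular
ones for which (H1) or (H2) fails.
\end{itemize}

\begin{thebibliography}{99}
\small

\bibitem{Bat} H. Bateman. On dissipative systems and related variational
principles. \emph{Phys. Rev.}, 38:815--819, 1931.

\bibitem{CPT} M. Crampin, G. E. Prince and G. Thompson. A geometrical version of
the Helmholtz conditions in time-dependent Lagrangian dynamics.
\emph{J. Phys. A}, 17:1437--1447, 1984.

\bibitem{LGL} M. de Le\'on, J. Gaset and M. Lainz. Inverse problem and equivalent
contact systems. \emph{J. Geom. Phys.}, 176:104500, 2022. arXiv:2110.04815.

\bibitem{LLK} J. de Lucas, J. Lange and M. Krych. A guide to applications of
$k$-contact geometry in dissipative field equations. arXiv:2605.13313, 2026.

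\bibitem{Dou} J. Douglas. Solution of the inverse problem of the calculus of
variations. \emph{Trans. Amer. Math. Soc.}, 50:71--128, 1941.

\bibitem{GGMRR1} J. Gaset, X. Gr\`acia, M. C. Mu\~noz-Lecanda, X. Rivas and
N. Rom\'an-Roy. A contact geometry framework for field theories with
dissipation. \emph{Ann. Phys.}, 414:168092, 2020.

\bibitem{GGMRR2} J. Gaset, X. Gr\`acia, M. C. Mu\~noz-Lecanda, X. Rivas and
N. Rom\'an-Roy. A $k$-contact Lagrangian formulation for nonconservative field
theories. \emph{Rep. Math. Phys.}, 87:347--368, 2021.

\bibitem{GLMR} J. Gaset, M. Lainz, A. Mas and X. Rivas. The Herglotz variational
principle for dissipative field theories. arXiv:2211.17058, 2022.

\bibitem{Laz} M. J. Lazo, J. Paiva, J. T. S. Amaral and G. S. F. Frederico. An
action principle for action-dependent Lagrangians: toward an action principle to
non-conservative systems. \emph{J. Math. Phys.}, 59:032902, 2018.

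\bibitem{MP} E. Massa and E. Pagani. On the Herglotz variational problem.
\emph{J. Math. Phys.}, 64, 2023; The non-holonomic Herglotz variational problem.
\emph{J. Math. Phys.}, 65, 2024.

\bibitem{Olv} P. J. Olver. \emph{Equivalence, Invariants, and Symmetry}.
Cambridge University Press, 1995.

\bibitem{Riv} X. Rivas. \emph{Geometrical aspects of contact mechanical systems
and field theories}. Ph.D. thesis, Universitat Polit\`ecnica de Catalunya, 2021.

\bibitem{Riv2} X. Rivas. Nonautonomous $k$-contact field theories.
\emph{J. Math. Phys.}, 64:033507, 2023.

\bibitem{Sar} W. Sarlet. The Helmholtz conditions revisited. A new approach to
the inverse problem of Lagrangian dynamics. \emph{J. Phys. A}, 15:1503--1517, 1982.

\bibitem{WE} H. D. Wahlquist and F. B. Estabrook. Prolongation structures of
nonlinear evolution equations. \emph{J. Math. Phys.}, 16:1--7, 1975.

\end{thebibliography}

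\end{document}
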